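# A short proof of the Ion–Sahi presentation of double affine Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion and Sahi proved that the double affine Artin group is the quotient of their triple group in which one element is made central. Their proof combines two topologically proved presentations with a series of word computations. We give a short algebraic proof that uses only textbook facts about Weyl groups. The main observation is that Cherednik's relations at a node say that the lattice acts by shifts on a certain sequence of group elements.

## 1. The theorem

### 1.1. Notation

Let $R$ be a reduced irreducible finite root system, with simple roots $\alpha_1,\dots,\alpha_n$, root lattice $Q$ and Weyl group $W$. Write $\varepsilon(\beta)=\pm1$ for the sign of a root $\beta$. Let $\theta$ be the highest short root; if $R$ is simply laced, all roots count as short. Put
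$$\widehat Q=Q\oplus\mathbb Z\delta,\qquad \alpha_0=\delta-\theta,\qquad \alpha_0^\vee=-\theta^\vee,$$
where $\delta$ pairs to zero with every coroot.

We use the following standard facts [B, Ch. IV–VI].

**(F1)** The short roots form one $W$-orbit and span $Q$, and $\theta$ is the only dominant one. If $\gamma$ is a short root and $\beta\ne\pm\gamma$ is a root, then $|\langle\gamma,\beta^\vee\rangle|\le1$.

**(F2)** Write $\tau_\lambda$ for translation by $\lambda$. The group $W_a=Q\rtimes W$ is a Coxeter group on $s_0=\tau_\theta s_\theta,\ s_1,\dots,s_n$. Let $m_{ij}$ be the order of $s_is_j$. If $n=1$, then $m_{01}=\infty$. If $n\ge2$ and $j\ge1$, then
$$\bigl(m_{0j},\ \langle\alpha_0,\alpha_j^\vee\rangle,\ \langle\alpha_j,\alpha_0^\vee\rangle\bigr)=(2,0,0),\quad(3,-1,-1)\quad\text{or}\quad(4,-1,-2).$$
The last case occurs only for $R=B_n$, where node $0$ has just one neighbour.

**(F3)** The stabilizer of $\theta$ in $W$ is generated by the $s_j$ with $m_{0j}=2$.

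**(F4)** Suppose that elements $T_1,\dots,T_n$ of a group satisfy the braid relations of $W$. The product $T_w$ along a reduced word for $w\in W$ depends only on $w$, and
$$T_{ws_i}=T_wT_i^{\varepsilon(w\alpha_i)},\qquad T_{s_iw}=T_i^{\varepsilon(w^{-1}\alpha_i)}T_w .$$

Throughout, $\Gamma$ is a group containing such elements $T_1,\dots,T_n$, and $\Theta=T_{s_\theta}$. Call $u\in\Gamma$ **affine** if $u,T_1,\dots,T_n$ satisfy the braid relations of $s_0,s_1,\dots,s_n$. By (F3),
$$\text{an affine element commutes with $T_v$ whenever $v\theta=\theta$.}\tag{1}$$

### 1.2. The groups

The **double affine Artin group** $G$ [IS1, Def. 1.8] has generators $T_0,\dots,T_n$ and $X_\beta$ for $\beta\in\widehat Q$. The relations are the braid relations of $W_a$, the relations $X_\beta X_\gamma=X_{\beta+\gamma}$, and, for $0\le i\le n$,
$$
\begin{aligned}
T_iX_\beta&=X_\beta T_i &&\text{if }\langle\beta,\alpha_i^\vee\rangle=0,\\
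T_iX_\beta T_i&=X_{\beta+\alpha_i} &&\text{if }\langle\beta,\alpha_i^\vee\rangle=-1.
\end{aligned}\tag{B$_i$}
$$
In particular $X_\delta$ is central.

This covers every affine type treated in [IS1]. Simply laced $R$ gives $A_n^{(1)},D_n^{(1)},E_n^{(1)}$, and $R=B_n,C_n,F_4,G_2$ gives $D_{n+1}^{(2)},A_{2n-1}^{(2)},E_6^{(2)},D_4^{(3)}$. The groups for $A_{2n}^{(2)}$ are again those for $R=B_n$, as explained in §6.

Let $H$ be the group with generators $T_1,\dots,T_n,a,b,c$ and the following relations.

- **(H1)** The $T_i$ satisfy the braid relations, and $a,b,c$ are affine.
- **(H2)** The element $z=abc\,\Theta$ is central.
- **(H3)** If $m_{0j}=4$, then $a$ commutes with $T_j^{-1}bT_j$.

Ion and Sahi write $\mathcal T_{01},\mathcal T_{02},\mathcal T_{03}$ for $a,b,c$. Their **triple group** is defined by (H1) and two further families of relations, in which $t=T_j$ and $D=abc$.

- **(S)** If $m_{0j}=3$, each of $a,\ b,\ c,\ aba^{-1},\ c^{-1}bc$ satisfies the braid relation of length 3 with $D^ktD^{-k}$, for all $k\in\mathbb Z$.
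- **(E)** If $m_{0j}=4$, then $p$ commutes with $t^{-1}qt$ for $(p,q)=(a,b),\ (a,c),\ (b,c)$.

When node $0$ has two neighbours they impose (S) for one of them; we prove it for both. Their group $\widetilde{\mathcal A}$ is the quotient of the triple group by (H2).

**Theorem** (Ion–Sahi [IS1, Thms. 3.10 and 3.11]).

1. *There is an isomorphism $\phi:H\to G$ that fixes $T_1,\dots,T_n$ and sends*
$$a\mapsto T_0,\qquad b\mapsto T_0^{-1}X_{\alpha_0},\qquad c\mapsto X_\theta\Theta^{-1},\qquad z\mapsto X_\delta .$$
2. *The relations (S) hold in $H$. Given (H1) and (H2), any one of the three relations (E) implies the other two.*

*Consequently $\widetilde{\mathcal A}=H\cong G$.*

### 1.3. Previous work and what is new

The proof in [IS1] is the shortest earlier proof I know. It quotes two results that were proved by topology:

- van der Lek's Bernstein presentation of the affine Artin group ([L]; [IS1, Prop. 1.4]);
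- a finite presentation of $G$ ([I]; [IS1, Prop. 1.11]).

It then reduces the list of relations further, and checks $\phi$ and its inverse by separate computations. The memoir [IS2] extends the theorem to the affine types excluded from [IS1], which we do not consider. For algebraic treatments of the Bernstein presentation and of Cherednik's duality, see Macdonald [M, Ch. 3] and Haiman [H].

The theorem and the map $\phi$ are due to Ion and Sahi. What is new is the proof, which assumes neither of the two quoted presentations. It has three ingredients.

- **Lemma 1** rewrites (B$_i$) as a condition that is additive in $\beta$, and so can be checked on any spanning set. These few lines replace the quoted finite presentation.
- **Proposition 2** treats the affine node in both directions at once, by bracketing one four-letter word in different ways. It replaces the computations in [IS1, 3.1–3.3, 3.5, 3.8, 3.9].
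- **Proposition 3** proves the Bernstein presentation, also in both directions at once. It needs no distinction of types and no extended lattice.

Some ideas are borrowed. The sequence in Lemma 1 is the Hurwitz orbit of a pair of elements, and such pairs occur as doubled nodes in presentations by elliptic Dynkin diagrams [Y, SS]. In §4, formulas like (4) occur in [M, §3.3], and the sign argument of Step 2 comes from the alcove walks of Ram [R] and Görtz [G]. The argument for (E) in §5 follows the idea of [IS1, Lemma 3.7]. Everything we need from these sources is proved below.

## 2. The relations (B$_i$) describe a shift

Let $\Lambda$ be $Q$ or $\widehat Q$, and let $X:\Lambda\to\Gamma$ be a homomorphism. Fix a node $i$ with $\alpha_i\in\Lambda$. If $i=0$, fix also an element $T_0\in\Gamma$. Define a sequence $(u_k)_{k\in\mathbb Z}$ by
$$u_0=T_i,\qquad u_ku_{k+1}=X_{\alpha_i}.$$
Let $L_i$ be the set of $\beta\in\Lambda$ such that
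$$X_\beta^{-1}u_kX_\beta=u_{k+\langle\beta,\alpha_i^\vee\rangle}\tag{2}$$
for all $k$. Clearly $L_i$ is a subgroup of $\Lambda$.

**Lemma 1.**

1. *If (2) holds for one $k$, then $\beta\in L_i$.*
2. *We have $\alpha_i\in L_i$.*
3. *If $\langle\beta,\alpha_i^\vee\rangle\in\{0,-1\}$, then (B$_i$) holds for $\beta$ if and only if $\beta\in L_i$.*
4. *All the relations (B$_i$) hold if and only if $L_i=\Lambda$.*

*Proof.* 1. Each side of (2) is a sequence in which consecutive terms have product $X_{\alpha_i}$. Such a sequence is determined by any one term.

2. We have $u_0X_{\alpha_i}=u_0u_1u_2=X_{\alpha_i}u_2$.

3. For pairing $0$, take $k=0$ in (2). For pairing $-1$, take $k=1$. Since $u_1=T_i^{-1}X_{\alpha_i}$, equation (2) then reads $T_i^{-1}X_{\alpha_i+\beta}=X_\beta T_i$.

4. Every element of $\Lambda$ is congruent modulo $\mathbb Z\alpha_i$ to one with pairing $0$ or $-1$. ∎

## 3. The affine node

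**Proposition 2.** *Let $X:\widehat Q\to\Gamma$ be a homomorphism satisfying (B$_1$), …, (B$_n$), with $X_\delta$ central. Suppose that $X_{\alpha_0}=ab$ with $a$ affine. Then (B$_0$) holds for $T_0=a$ if and only if $b$ is affine and (H3) holds.*

*Proof.* Use the sequence of §2 for $i=0$, so that $u_0=a$ and $u_1=b$. The subgroup $L_0$ contains $\alpha_0$ and $\delta$, hence $\theta$. If $n=1$, this gives $L_0=\widehat Q$, and both conditions hold automatically.

Let $n\ge2$. Fix $j\ge1$ and put $t=T_j$. If $m_{0j}=2$, then $t$ commutes with $a$ and with $X_{\alpha_0}$, hence with every $u_k$. Otherwise (B$_j$) gives
$$y:=X_{\alpha_0+\alpha_j}=tX_{\alpha_0}t=t\,u_ku_{k+1}\,t\qquad\text{for all }k.$$

*Case $m_{0j}=3$.* Put $p=u_k$ and $q=u_{k+1}$. Since $\langle\alpha_0+\alpha_j,\alpha_0^\vee\rangle=1$, Lemma 1 shows that $\alpha_j\in L_0$ if and only if $py=yq$. Compare the three elements
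$$py=(ptp)\,qt,\qquad (tpt)\,qt=tp\,(tqt),\qquad yq=tp\,(qtq).$$
We see that any two of the following statements imply the third:
$$u_ktu_k=tu_kt,\qquad u_{k+1}tu_{k+1}=tu_{k+1}t,\qquad \alpha_j\in L_0.\tag{3}$$
Taking $k=0$, we find that $\alpha_j\in L_0$ if and only if $btb=tbt$.

*Case $m_{0j}=4$.* Now $\langle\alpha_0+\alpha_j,\alpha_0^\vee\rangle=0$. So $\alpha_j\in L_0$ if and only if $y$ commutes with $a$, and also if and only if $y$ commutes with $b$. Write
$$y=(tat)(t^{-1}bt)=(tat^{-1})(tbt).$$
The braid relation for $a$ says that $a$ commutes with $tat$. By the first factorization, $\alpha_j\in L_0$ is therefore equivalent to (H3). When these conditions hold, $b$ commutes with $y$ and with $tat^{-1}$. By the second factorization it commutes with $tbt$, which is the braid relation for $b$.

We have shown that $b$ is affine and (H3) holds if and only if $\alpha_j\in L_0$ for every neighbour $j$ of node $0$. By Lemma 1, it remains to show that the latter condition forces $L_0=\widehat Q$.

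By (F1) it suffices to show that every positive short root $\gamma$ lies in $L_0$. Use downward induction on height, starting from $\theta$. If $\gamma\ne\theta$, then $\langle\gamma,\alpha_j^\vee\rangle=-1$ for some $j\ge1$, and $s_j\gamma=\gamma+\alpha_j\in L_0$ by induction.

If $j$ is a neighbour of $0$, then $\alpha_j\in L_0$, so $\gamma\in L_0$. Otherwise $T_j$ commutes with all the $u_k$, so $X_\gamma=T_j^{-1}X_{\gamma+\alpha_j}T_j^{-1}$ shifts the sequence by the same amount as $X_{\gamma+\alpha_j}$. Since $\langle\alpha_j,\alpha_0^\vee\rangle=0$, again $\gamma\in L_0$. ∎

## 4. The finite nodes

**Proposition 3** (Bernstein presentation). *The map $X\mapsto X_\theta\Theta^{-1}$ is a bijection from the homomorphisms $X:Q\to\Gamma$ satisfying (B$_1$), …, (B$_n$) to the affine elements of $\Gamma$.*

*Proof.* We show that both kinds of data describe the same actions of $W_a$ on the set $W\times\Gamma$.

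**Step 1: restating the relations (B$_i$).** Let $W^+=\{w\in W: w^{-1}\theta>0\}$. For any homomorphism $X:Q\to\Gamma$ and any $w\in W^+$, put
$$c_w=T_w\,X_{w^{-1}\theta}\,T_{s_\theta w}^{-1}.\tag{4}$$
Thus $c_1=X_\theta\Theta^{-1}$. We claim that *(B$_1$), …, (B$_n$) hold if and only if $c_w$ is independent of $w\in W^+$.*

Suppose that $w$ and $ws_i$ both lie in $W^+$, and put $\gamma=w^{-1}\theta$. We first show that
$$c_{ws_i}=c_w\iff\gamma\in L_i.\tag{5}$$
Since $\alpha_i\in L_i$, both sides are unchanged on replacing $w$ by $ws_i$. So assume $w\alpha_i>0$. As $\gamma\ne\alpha_i$, the number $\langle\gamma,\alpha_i^\vee\rangle=\langle\theta,(w\alpha_i)^\vee\rangle$ is $0$ or $1$. If it is $0$, then $s_\theta w\alpha_i=w\alpha_i>0$. If it is $1$, then $s_\theta w\alpha_i$ pairs negatively with $\theta$, so it is a negative root. In these two cases (F4) gives, respectively,
$$c_{ws_i}=T_w\,(T_iX_\gamma T_i^{-1})\,T_{s_\theta w}^{-1},\qquad c_{ws_i}=T_w\,(T_iX_{\gamma-\alpha_i}T_i)\,T_{s_\theta w}^{-1}.$$
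Now (5) follows from Lemma 1.

Suppose that all the (B$_i$) hold. Given $1\ne w\in W^+$, choose $i$ with $w\alpha_i<0$. Then $w^{-1}\theta\ne\alpha_i$, so $ws_i$ lies in $W^+$, and it is shorter than $w$. By (5) and induction, $c_w=c_1$.

Conversely, suppose that $c_w$ is constant. Every positive short root $\gamma\ne\alpha_i$ has the form $w^{-1}\theta$ with $w,ws_i\in W^+$, so it lies in $L_i$ by (5). Since also $\alpha_i\in L_i$, (F1) gives $L_i=Q$. This proves the claim.

**Step 2: restating the braid relations.** Let $c\in\Gamma$ be arbitrary. Put
$$(C_0,r_0,\bar\alpha_0)=(c,s_\theta,-\theta),\qquad (C_i,r_i,\bar\alpha_i)=(T_i,s_i,\alpha_i)\quad(i\ge1).$$
Define involutions $\rho_0,\dots,\rho_n$ of the set $W\times\Gamma$ by
$$\rho_i(w,g)=\bigl(r_iw,\ C_i^{\varepsilon(w^{-1}\bar\alpha_i)}g\bigr).$$
We claim that *$c$ is affine if and only if $s_i\mapsto\rho_i$ defines an action of $W_a$.*

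Let $i\ne j$ and $m=m_{ij}<\infty$. Apply $\rho_i,\rho_j,\rho_i,\dots$ to $(w,g)$, for $2m$ steps in all. The first coordinate returns to $w$. The second is multiplied on the left alternately by $C_i^{\pm1}$ and $C_j^{\pm1}$. The $k$-th exponent is $\varepsilon(w^{-1}\beta_k)$, where
$$\beta_1=\bar\alpha_i,\qquad\beta_2=r_i\bar\alpha_j,\qquad\beta_3=r_ir_j\bar\alpha_i,\qquad\dots$$
The angle between $\bar\alpha_i$ and $\bar\alpha_j$ is $\pi-\pi/m$. Hence $\beta_1,\dots,\beta_{2m}$ go once around a plane, in steps of angle $\pi/m$. The sign $\varepsilon(w^{-1}\beta)$ is the sign of a linear form that vanishes on no root. So the exponents, read cyclically, are $m$ plus signs followed by $m$ minus signs.

The total multiplier is therefore conjugate to
$$(\underbrace{C_iC_jC_i\cdots}_{m})\,(\underbrace{C_jC_iC_j\cdots}_{m})^{-1}$$
or to its inverse. Thus $(\rho_j\rho_i)^m=1$ if and only if $C_i$ and $C_j$ satisfy their braid relation. The claim follows from (F2).

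**Step 3: comparing the two.** Use the coordinates $[w,g]=(w,T_wg)$ on $W\times\Gamma$. By (F4) and the definition of $\rho_0$,
$$\rho_i[w,g]=[s_iw,g]\quad(i\ge1),\qquad \rho_0[s_\theta w,g]=[w,\ T_w^{-1}c\,T_{s_\theta w}\,g]\quad(w\in W^+).$$
On the other hand, every homomorphism $X:Q\to\Gamma$ defines an action of $W_a$ by
$$\tau_\lambda v\cdot[w,g]=[vw,\ X_{(vw)^{-1}\lambda}\,g]\qquad(\lambda\in Q,\ v\in W).\tag{6}$$
Here $s_i$ acts as $\rho_i$ for $i\ge1$, and $s_0\cdot[s_\theta w,g]=[w,X_{w^{-1}\theta}\,g]$. Both $s_0$ and $\rho_0$ are involutions that exchange $W^+\times\Gamma$ with its complement. Therefore
$$s_0\text{ acts in (6) as }\rho_0\iff c_w=c\ \text{ for all }w\in W^+.\tag{7}$$

Suppose that $X$ satisfies the (B$_i$), and put $c=X_\theta\Theta^{-1}$. By Step 1 and (7), each $s_i$ acts in (6) as $\rho_i$. By Step 2, $c$ is affine. Moreover $c$ determines the action (6), and hence determines $X$. So the map in the proposition is well defined and injective.

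Conversely, let $c$ be affine, and let $W_a$ act through the $\rho_i$. This action commutes with right multiplication by $\Gamma$, and translations fix the first coordinate. Hence $\tau_\lambda[1,g]=[1,X_\lambda g]$ for a homomorphism $X:Q\to\Gamma$. Since $[w,g]=w\cdot[1,g]$ and $\tau_\lambda vw=vw\,\tau_{(vw)^{-1}\lambda}$, the action is given by (6). By (7), $c_w=c$ for all $w\in W^+$. So $X_\theta\Theta^{-1}=c$, and $X$ satisfies the (B$_i$) by Step 1. ∎

## 5. Proof of the theorem

**Part 1.** Take $\Gamma=G$. By Proposition 3, $X_\theta\Theta^{-1}$ is affine. By Proposition 2, $T_0^{-1}X_{\alpha_0}$ is affine and the image of (H3) holds. The image of $z$ is $X_{\alpha_0}X_\theta=X_\delta$, which is central. So $\phi$ is a well-defined homomorphism.

Now take $\Gamma=H$. Proposition 3 gives a homomorphism $X':Q\to H$ that satisfies (B$_1$), …, (B$_n$) and has $X'_\theta=c\Theta$. Extend it to $\widehat Q$ by $X'_\delta=z$. Since $z$ is central, these relations still hold. We have $X'_{\alpha_0}=z(c\Theta)^{-1}=ab$, so Proposition 2 gives (B$_0$) for $T_0=a$. Hence there is a homomorphism $\psi:G\to H$ that fixes $T_1,\dots,T_n$ and sends $T_0\mapsto a$ and $X_\beta\mapsto X'_\beta$.

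The composite $\psi\phi$ fixes every generator of $H$. The composite $\phi\psi$ fixes $T_0,\dots,T_n$, $X_\delta$ and $X_\theta$. By the injectivity in Proposition 3, it fixes every $X_\beta$. So $\phi$ is an isomorphism.

**Part 2: the relations (S).** Suppose that some $m_{0j}$ equals $3$. By (F2), none equals $4$. Identify $H$ with $G$. In the sequence of §3 we have $u_{-1}=aba^{-1}$. This element commutes with $T_j$ when $m_{0j}=2$. When $m_{0j}=3$, it satisfies the braid relation with $T_j$ by (3) with $k=-1$. So $aba^{-1}$ is affine.

Next we show that conjugation by $D$ permutes the affine elements. Let $w_0$ be the longest element of $W$, put $\Delta=T_{w_0}$, and write $-w_0\alpha_i=\alpha_{i^*}$. By (F4), $\Delta T_i\Delta^{-1}=T_{i^*}$. Also $m_{0i^*}=m_{0i}$, because $-w_0\theta=\theta$. So conjugation by $\Delta$ permutes the affine elements.

Since $\ell(w_0)=\ell(s_\theta)+\ell(s_\theta w_0)$, we have $\Delta=\Theta\,T_{s_\theta w_0}$. The element $s_\theta w_0$ fixes $\theta$, and $D=z\Theta^{-1}$. So (1) gives, for every affine $u$,
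$$D^{-1}uD=\Theta u\Theta^{-1}=\Delta u\Delta^{-1}.$$
Thus conjugation by $D$ permutes the affine elements.

It follows that $c^{-1}bc=D^{-1}(aba^{-1})D$ is affine. Hence $D^{-k}uD^k$ is affine for each of the five elements $u$ listed in (S) and every $k\in\mathbb Z$. This gives (S).

**Part 2: the relations (E).** Assume only (H1) and (H2). Let $m_{0j}=4$ and $t=T_j$. The element $v=s_js_\theta s_j$ is the reflection in $\theta-\alpha_j$. This root is orthogonal to $\theta$, so $v\theta=\theta$. Since $s_\theta\alpha_j=s_js_\theta\alpha_j=\alpha_j-2\theta<0$, (F4) gives $T_v=t^{-1}\Theta t^{-1}$. By (1), both $a$ and $b$ commute with
$$zT_v^{-1}=t\,abc\,t=(tat)(t^{-1}bt)(t^{-1}ct)=(tat^{-1})(tbt)(t^{-1}ct).$$

As $a$ commutes with $tat$, the first factorization shows that $a$ commutes with $t^{-1}bt$ if and only if it commutes with $t^{-1}ct$. So the relations for $(a,b)$ and $(a,c)$ are equivalent.

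As $b$ commutes with $tbt$, the second factorization shows that $b$ commutes with $tat^{-1}$ if and only if it commutes with $t^{-1}ct$. So the relations for $(a,b)$ and $(b,c)$ are equivalent. ∎

## 6. The convention in type $A_{2n}^{(2)}$

In this type the finite root system in [IS1] is $C_n$, with long simple root $2e_n$. There the root lattice is replaced by $\bigoplus\mathbb Ze_i$, and $\theta$, $\delta$ and the long simple root are divided by $a_0=2$ (see the end of [IS1, Prop. 1.11]). This gives the group underlying Sahi's algebra [S]. The rescaled data are our data for $R=B_n$, with $B_1=A_1$. The triple group depends only on the Coxeter diagram, which is unchanged. So the theorem covers this type.

The halved root must also be used when reading [IS1, Def. 1.8]. Keeping the coroot of $2e_n$ would add exactly the relation $T_nX_{-e_n}T_n=X_{e_n}$, that is, $(X_{e_n}T_n^{-1})^2=1$. We have
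$$X_{e_1}=T_1\cdots T_{n-1}X_{e_n}T_{n-1}\cdots T_1,\qquad \Theta=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,$$
so $X_{e_n}T_n^{-1}$ is conjugate to $X_{e_1}\Theta^{-1}=\phi(c)$. The theorem therefore presents that variant too, as the quotient of $H$ by $c^2=1$. Its abelianization has 2-torsion, whereas that of $H$ is free, so the variant is not the intended group.

## References

Statement numbers in [IS1] refer to the arXiv version.

[B] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Hermann, Paris, 1968.

[G] U. Görtz, Alcove walks and nearby cycles on affine flag manifolds, *J. Algebraic Combin.* 26 (2007), 415–430.

[H] M. Haiman, Cherednik algebras, Macdonald polynomials and combinatorics, *Proc. ICM Madrid 2006*, Vol. III, 843–872.

[I] B. Ion, Involutions of double affine Hecke algebras, *Compositio Math.* 139 (2003), 67–84.

[IS1] B. Ion and S. Sahi, Triple groups and Cherednik algebras, *Contemp. Math.* 417 (2006), 183–206; arXiv:math/0304186.

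[IS2] B. Ion and S. Sahi, Double affine Hecke algebras and congruence groups, *Mem. Amer. Math. Soc.* 268 (2020); arXiv:1506.06417.

[L] H. van der Lek, *The homotopy type of complex hyperplane complements*, Ph.D. thesis, Nijmegen, 1983.

[M] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press, 2003.

[R] A. Ram, Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux, *Pure Appl. Math. Q.* 2 (2006), 963–1013.

[S] S. Sahi, Nonsymmetric Koornwinder polynomials and duality, *Ann. of Math.* 150 (1999), 267–282.

[SS] Y. Saito and M. Shiota, On Hecke algebras associated with elliptic root systems and the double affine Hecke algebras, *Publ. RIMS* 45 (2009), 845–905.

[Y] H. Yamada, Elliptic root system and elliptic Artin group, *Publ. RIMS* 36 (2000), 111–138.
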